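# The exceptional case of the Casson–Gordon theorem for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $g\ge2$ of a compact, connected, orientable 3-manifold, where neither $V$ nor $W$ is a product. Write $d(\Sigma)$ for its Hempel distance [He]. Let $F\subset\partial_-V$ be a boundary component of genus $h$, and let $\alpha\subset V$ be a vertical arc from $F$ to $\Sigma$. The *boundary stabilization along $F$* is the splitting $M=V'\cup_{\Sigma'}W'$ of genus $g+h$ given by
$$W'=W\cup N(\alpha\cup F),\qquad V'=\overline{M\setminus W'} .$$
The disk $E_0=N(\alpha\cup F)\cap\Sigma$ cuts $W'$ into $W$ and a copy of $F\times I$. It misses the co-cores of the 1-handles of $V$, so $\Sigma'$ is weakly reducible.

Casson and Gordon [CG] showed that a closed manifold with an irreducible, weakly reducible splitting contains an essential surface. Moriah [Mo, Theorem 3.1] extended this to minimal genus splittings of manifolds with boundary. For connected boundary and arbitrary genus, he showed that the only possible exceptions are boundary stabilizations of strongly irreducible splittings [Mo, Theorem 4.2]. This leaves two questions.

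1. *Which boundary stabilizations are irreducible?* Moriah showed that $\Sigma'$ is stabilized if $\Sigma$ is *primitive*, meaning that a vertical annulus on $F$ meets a disk of $W$ exactly once [Mo, Theorem 4.5].
2. *Does the exception occur in a manifold with connected boundary and no closed essential surface?* This is left open in [Mo]. Two boundary components were treated in [MS1].

**Previous results.** For connected $\partial M$, Johnson [Jo, Corollary 3] proved that $\Sigma'$ is irreducible if $d(\Sigma)>2(g+h)$. The best result I know of is due to Zou, Guo and Qiu [ZGQ]: for connected $\partial M$, the splitting $\Sigma'$ is unstabilized if $d(\Sigma)\ge6$. These results do not exclude closed essential surfaces.

**New results.** We lower the constant, allow arbitrary boundary, and strengthen the conclusion.

**Theorem A.** *Suppose that either*

* *(a) $d(\Sigma)\ge5$, or*
* *(b) $d(\Sigma)\ge4$, $F$ is a torus and $g\ge3$.*

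*Then every essential disk of $W'$ that is disjoint from an essential disk of $V'$ is isotopic to $E_0$. Consequently $\Sigma'$ is irreducible, and hence unstabilized. Moreover, any splitting whose boundary stabilization along $F$ is isotopic to $\Sigma'$ is itself isotopic to $\Sigma$.*

The constant in (b) is optimal in every genus.

**Theorem B.** *For every $g\ge3$ there is a manifold whose boundary is one torus and which has a genus $g$ splitting of distance exactly $3$ whose boundary stabilization is stabilized.*

Primitive splittings have distance at most 2, so these destabilizations are not explained by Moriah's criterion. Finally, we answer the second question, even for knots in $S^3$.

**Theorem C.** *There is a knot in $S^3$ whose exterior contains no closed essential surface but has an irreducible, weakly reducible Heegaard splitting of genus three.*

I do not decide the case $d(\Sigma)=4$ when $g=2$ or $h\ge2$. Theorem C does not settle the conjecture of [MS2], which concerns a specific family of twisted torus knots.

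The disk surgery arguments below are in the spirit of [Li1] and [MaS]. The fillings in §5 follow the method of [QZG]. The idea in §6 of combining pairs of pants with Hatcher's theorem is due to Agol [Ag], and was also used in [Li2] and [Wo].

## 2. Preliminaries

Curves and arcs are embedded. A *meridian* of a compression body is an essential curve of its positive boundary that bounds a disk in it. Let $\mathcal D_V,\mathcal D_W$ be the sets of meridians of $V,W$. Let $\mathcal V,\mathcal W$ be their 1-neighbourhoods in the curve graph of $\Sigma$. We use two elementary facts.

* On a closed surface of genus at least 2, essential curves that meet at most twice are at distance at most 2.
* An essential curve that meets a meridian of $W$ at most once lies in $\mathcal W$. Indeed, if they meet once, the boundary of a neighbourhood of their union is again a meridian.

Put $c=\partial E_0$. Then $\Sigma'=S\cup_cP$, where $S\cup E_0=\Sigma$ and $\bar F=P\cup E_0$ is parallel to $F$. Since $V'$ is $P\times I$ with 1-handles attached, $P$ is incompressible in $V'$. In particular $c$ bounds no disk in $V'$.

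For a proper arc $x\subset S$, let $\hat x\subset\Sigma$ be the curve obtained by closing it with a chord of $E_0$. It is essential exactly when $x$ is. For a closed curve $x\subset S$ put $\hat x=x$. Two disjoint arcs *link* if their endpoints alternate on $c$. Their closures then meet once, and otherwise they are disjoint. Parallel arcs do not link.

A *$W$-arc* is a proper arc or closed curve $e\subset S$ with $\hat e\in\mathcal D_W$. A multicurve is *tight* if it forms no bigon with $c$.

**Lemma 2.1.** *Let $E\subset W'$ be an essential disk with tight boundary, not isotopic to $E_0$, and meeting $E_0$ only in arcs. If $E\cap E_0=\emptyset$, then $\partial E$ is a closed $W$-arc. Otherwise every outermost piece of $E$ cut off by $E_0$ lies in $W$ and meets $S$ in a $W$-arc.*

*Proof.* The boundary of the disk or piece in question is essential in $\Sigma$ or in $\bar F$. The latter surface is incompressible in $F\times I$. ∎

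The next lemma is the main tool. Let $U$ be a 3-manifold and $A\subset\partial U$ a connected incompressible subsurface other than a disk. Let $D\subset U$ be an essential disk. Let $\Gamma\supset\partial D$ be a multicurve forming no bigon with $\partial A$. Call an essential disk $X\subset U$ *short* if $\partial X\cap A$ is either empty or one essential arc of $A$ disjoint from $\Gamma$.

**Lemma 2.2.** *Suppose short disks exist. Choose one, $X$, that minimizes $|\partial X\cap\partial D|$ and meets $D$ only in arcs. Then:*

1. *$\partial X$ and $\partial D$ form no bigon;*
2. *every outermost subdisk of $D$ cut off by $X$ contains at least two arcs of $\partial D\cap A$.*

*Hence, if $\partial D\cap A$ has at least two arcs, then at least two arcs of $\partial D\setminus A$ miss $X$.*

*Proof.* All points of $\partial X\cap\partial D$ lie outside $A$.

(1) Consider an innermost bigon. Each arc of $\partial A$ in it runs from one side to the other. So both sides cross $A$ the same number of times, namely at most once. Pushing $\partial X$ across the bigon gives a short disk with fewer intersections.

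(2) Let $D_0$ be an outermost subdisk. The arc $D_0\cap X$ cuts $X$ into $X_1$ and $X_2$, with $X_1$ disjoint from $A$. After a small push, each disk $D_0\cup X_i$ has fewer boundary intersections with $D$ than $X$ has. If $D_0$ misses $A$, then at least one of these disks is essential, and it is short. If $D_0$ meets $A$ in one arc, then $D_0\cup X_1$ meets $A$ in one essential arc, so it is essential and short. Both cases contradict minimality.

The last assertion is clear if $X\cap D=\emptyset$. Otherwise apply (2) to two outermost subdisks. ∎

**Lemma 2.3.** *Let $R,D\subset U$ be disks meeting in a nonempty set of arcs. Suppose $\partial R$ is nonseparating and forms no bigon with $\partial D$. Then an outermost subdisk of $D$, together with either of the subdisks it cuts from $R$, is an essential disk in $U$ cut along $R$.*

*Proof.* Let $R^\pm$ be the two copies of $R$ after cutting. Say the outermost arc $w\subset\partial D$ has its ends on $R^+$. If the lemma fails, then $w$ and an arc of $\partial R^+$ bound a disk in the boundary, outside $R^+$. As there are no bigons, this disk contains $R^-$, and every arc of $\partial D$ leaving $R^-$ ends on $R^+$. Counting also the ends of $w$, we find more points of $\partial D$ on $R^+$ than on $R^-$. This is absurd. ∎

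**Lemma 2.4.** *Let $R\subset V'$ be an essential disk such that $\partial R\cap P$ is empty or one essential arc. Put $r=\partial R\cap S$. Then $\hat r$ is essential, and some meridian of $V$ lying in $S$ bounds a disk in $V'\setminus R$. In particular $\hat r\in\mathcal V$.*

*Proof.* The curve $\hat r$ is essential because $P$ is incompressible. If $r$ is closed, use a parallel copy of $R$.

Otherwise consider the disks in $V'$ whose boundaries lie in $S$ and are essential in $\Sigma$. A co-core of a 1-handle of $V$ is one. Choose such a disk meeting $R$ minimally. All intersections are arcs with ends on $r$. If there were any, some outermost subdisk of $R$ would miss $P$, and surgery along it would reduce the intersection. ∎

## 3. Proof of Theorem A(a)

In §§3–4 we assume $d(\Sigma)\ge4$, so that

$$\text{no curve of }\mathcal V\text{ is equal to or disjoint from a curve of }\mathcal W.\tag{3.1}$$

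This has the following consequence.

**(3.2)** *A disk $R$ as in Lemma 2.4 meets every essential disk of $W'$ not isotopic to $E_0$.*

Otherwise Lemma 2.1 gives a $W$-arc disjoint from $r$, and then $\hat r\in\mathcal V\cap\mathcal W$.

Suppose, for a contradiction, that $D\subset V'$ and $E\subset W'$ are disjoint essential disks and that $E$ is not isotopic to $E_0$. Make $\Gamma=\partial D\cup\partial E$ tight, and let $E$ meet $E_0$ only in arcs. By (3.2), $\partial D\cap P$ has at least two arcs.

Apply Lemma 2.2 to $(V',P)$ to obtain a minimizing short disk $R$. Put $r=\partial R\cap S$. Call an arc of $\partial D\cap S$ *free* if it misses $r$. By Lemma 2.2, free arcs exist.

A free arc $b$ misses the $W$-arcs that Lemma 2.1 finds in $\partial E$, so $\hat b\in\mathcal W$. Also $\hat r\in\mathcal V$, and $\hat r$ meets $\hat b$ at most once. Therefore
$$d(\Sigma)\le1+2+1=4 .$$
This proves the first assertion of Theorem A in case (a).

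In both cases the remaining assertions follow from the first. A reducing curve for $\Sigma'$ would be isotopic to $c$, which bounds no disk in $V'$. So $\Sigma'$ is irreducible.

Now let $V_1\cup_{\Sigma_1}W_1$ be a splitting with $F\subset V_1$ whose boundary stabilization is isotopic to $\Sigma'$. Its genus is $g>h$, so $V_1$ has a 1-handle. The isotopy takes $W_1'$ to $W'$, since both contain $F$. By the first assertion it may be assumed to take the distinguished disk of $W_1'$ to $E_0$. It then takes $W_1$ to $W$. ∎

## 4. Proof of Theorem A(b)

We keep $D,E,R$ and assume that $F$ is a torus and $g\ge3$. By (3.1), $r$ is an arc, and the following holds.

**(4.1)** *Every essential arc of $S$ that misses $r$ and some $W$-arc links $r$. In particular, every free arc links $r$.*

Put $a=\partial R\cap P$. The common endpoints $p_1,p_2$ of $a$ and $r$ divide $c$ into two *sides* $c^+$ and $c^-$.

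Let $H$ be $V'$ cut along the nonseparating disk $R$. The surface $P$ cut along $a$, together with the two copies of $R$, is an incompressible annulus $A\subset\partial H$. The rest of that component of $\partial H$ is $S_r$, the surface $S$ cut along $r$. We also regard $S_r$ as the complement in $\Sigma$ of an annular neighbourhood of $E_0\cup r$.

Call an arc of $P$ disjoint from $a$ *spanning* if it joins $c^+$ to $c^-$. Equivalently, it is essential in $A$. Arcs parallel to $a$ are not spanning.

**Lemma 4.2.** *Let $X\subset H$ be an essential disk such that $\partial X\cap A$ is empty or one essential arc. Then no subsurface $N\subset\Sigma$ with first Betti number at most $5$ contains in its interior both a free arc and $E_0\cup r\cup(\partial X\cap S_r)$.*

*Proof.* Such an $N$ contains a meridian of $V$. If $\partial X$ misses $A$, then $\partial X$ is one. Otherwise take the boundary of a neighbourhood of $A\cup\partial X$ in $\partial H$. It bounds a disk in $H$. In $\Sigma$ it bounds a once-punctured torus, namely a neighbourhood of $E_0\cup r\cup(\partial X\cap S_r)$.

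Since $5<2g$, the map $H_1(N)\to H_1(\Sigma)$ is not onto. So there is an essential curve outside $N$. It lies in $\mathcal V$ and misses $\hat b\in\mathcal W$, where $b$ is the free arc. This contradicts (3.1). ∎

### Step 1. There are at most two parallel classes of free arcs

Let $e$ be any $W$-arc that misses the free arcs. Suppose two free arcs have endpoints in the same component of $c\setminus(\partial r\cup\partial e)$. Join them along that component and push the result into $S$. The new arc misses $r$ and $e$ and does not link $r$. By (4.1) it is inessential, so the two free arcs are parallel.

Every free arc has one end on each side $c^\pm$. So either all free arcs are parallel, or we are in the following situation.

**Two-class case.** *There are exactly two parallel classes. Every $W$-arc $e$ missing the free arcs is an arc with one end on each of $c^\pm$. On each side, that end separates the endpoints of one class from those of the other.*

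In this case let $J_k$ be the smallest interval of $c\setminus\partial e$ that contains $p_k$ and all endpoints of free arcs in the same component as $p_k$. The intervals $J_1,J_2$ are disjoint and do not depend on $e$.

### Step 2. A curve built from free arcs

If $D\cap R\neq\emptyset$, take an outermost subdisk of $D$. Close its boundary arc by a subarc of $r$, pushed off $r$. Call the resulting curve $\gamma_0$. Its arcs in $P$ are arcs of $\partial D$, and there are at least two of them. Its arcs in $S$ are free, apart from one *exceptional* arc $\xi$. By Lemma 2.3, $\gamma_0$ bounds an essential disk in $H$.

If $D\cap R=\emptyset$, put $\gamma_0=\partial D$, with no exceptional arc. This curve is also essential in $\partial H$. Otherwise it bounds a disk in $\partial H$ containing one or both copies of $R$.

* With one copy, $D$ is parallel to $R$, contradicting (3.2).
* With both copies, $\partial D$ bounds a once-punctured torus in $\Sigma'$ containing $\partial R$. By (3.2) this torus contains $\partial E$. So $\partial D$ bounds a disk in $W'$. That disk misses $R$ and is not isotopic to $E_0$, again contradicting (3.2).

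Let $N_0\subset\Sigma$ be a regular neighbourhood of the union of $E_0$, $r$, $\xi$, the free arcs, and the strips between parallel free arcs. By Step 1 its first Betti number is at most 4.

**(4.3)** *If a curve $\gamma\subset\Sigma'\setminus\partial R$ bounds an essential disk in $H$, and $\gamma\cap S\subset N_0$, then $\gamma$ has at least two spanning arcs.*

Otherwise we could push the non-spanning arcs out of $A$ and contradict Lemma 4.2.

### Step 3. A restriction coming from $E$

**Lemma 4.4.** *In the two-class case, after possibly exchanging the indices $1$ and $2$, there is a rectangle $\Pi\subset P$ with two opposite sides on $\partial E$ and two opposite sides $K,K'\subset c$, such that $J_2\subset K$.*

Thus $a$ crosses $\Pi$ from $K$ to $K'$. So does every arc of $\partial D\cap P$ with an end in $J_2$. Such an arc is parallel to $a$, and its other end is not in $J_2$.

*Proof.* No closed $W$-arc misses the free arcs, so $E$ meets $E_0$. Call an arc of $E\cap E_0$ a *chord*, and call it *outermost* if it cuts off an outermost piece of $E$. By Lemma 2.1 and Step 1, the ends of an outermost chord separate $J_1$ from $J_2$.

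The pieces of $E$ form a tree whose leaves lie in $W$. Delete the leaves and take an extreme vertex of what remains. This is a piece $E_1\subset F\times I$ with at most one chord that is not outermost. Its boundary bounds a disk $B\subset\bar F$.

The arcs of $B\cap c$ cut $B$ into polygons, which again form a tree. By tightness no leaf of this tree lies in $P$. So each leaf is a subdisk of $E_0$ cut off by a chord of $E_1$. Call a leaf *good* if that chord is outermost. At most one leaf is not good. The $c$-side of a good leaf contains $J_1$ or $J_2$, so at most two leaves are good. Hence the tree has two or three leaves, and at least one is good.

If some good leaf is adjacent to a polygon of valence two, that polygon is the required rectangle. Otherwise there is a hexagon $\Pi\subset P$ with $c$-sides $K_1\supset J_1$, $K_2\supset J_2$ and $O$, where $K_1,K_2$ belong to good leaves. We exclude this.

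Let $e_1,e_2\subset\partial E$ be the $W$-arcs with $\partial e_k=\partial K_k$. Join them by the two arcs of $c\setminus(K_1\cup K_2)$ and push the resulting curve into $S$. This curve is a band sum of $\hat e_1$ and $\hat e_2$, so it bounds a disk in $W$. It misses the free arcs, so by Step 1 it is inessential in $\Sigma$. The disk it bounds in $\Sigma$ cannot contain $E_0$, because it would then contain the essential curve $\hat b$ for any free arc $b$. Thus $e_1$ and $e_2$ cobound a strip in $S$, and $O$ lies in one end of this strip.

Every arc of $\gamma_0\cap P$ shares an endpoint with a free arc, so it lies in $\Pi$. Those joining $K_1$ to $K_2$ are parallel to $a$. So each spanning arc has an end in $O$, and that end must be an end of $\xi$. By (4.3), $\xi$ exists and has both ends in $O$, and there are exactly two spanning arcs.

The two arcs of $\partial D\cap S$ starting at the ends of $\xi$ run along the strip between $e_1$ and $e_2$. The arc $r$ has no end in this strip and forms no bigon with $\partial D$. So it meets the substrip between these two arcs in cross-arcs. The cross-arc nearest to $O$ is the subarc of $r$ used to form $\xi$. Hence $\xi$ is parallel into $O$. Pushing it into $P$ merges the two spanning arcs into one arc, contradicting (4.3). ∎

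### Step 4. Reduction to one class

Call a curve $\gamma$ *admissible* if it satisfies the hypotheses of (4.3), its arcs in $P$ are among those of $\gamma_0$, and its arcs in $S$ are free apart from at most one designated exceptional arc. The curve $\gamma_0$ is admissible. Choose an admissible $\gamma$ with the fewest arcs in $P$.

We claim that the non-exceptional arcs of $\gamma\cap S$ are all parallel. Only the two-class case needs proof, and it has two subcases.

*Each free arc joins $J_1$ to $J_2$.* Orient $\gamma$, and call a free arc *forward* if it runs from $J_1$ to $J_2$. By Lemma 4.4, spanning arcs have no end in $J_2$. So a free arc following a spanning arc is forward, and a free arc preceding one is not. By the same lemma, if the next arc of $\gamma\cap S$ after a forward arc is free, then it is forward.

By (4.3) there is a subpath of $\gamma$ from one spanning arc to another that avoids the exceptional arc. Its first free arc is forward, so all of its free arcs are, but its last one is not. So this subcase does not occur.

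*One class has both ends in $J_1$ and the other has both ends in $J_2$.* Suppose $\gamma$ has a non-exceptional arc with ends in $J_2$. Then $\gamma$ has arcs in $\Pi$ on both sides of $a$. Let $a_+$ and $a_-$ be the ones nearest to $a$.

Suppose $a_+$ shares an end with the exceptional arc. Slide $a_+$ in $\partial H$ across the adjacent copy of $R$, so that it becomes parallel to $r$. It merges with its two neighbouring arcs into a new exceptional arc. This gives an admissible curve with fewer arcs in $P$, a contradiction. The same applies to $a_-$.

So the four ends of $a_\pm$ are ends of non-exceptional free arcs. They are the points of $\gamma\cap c$ nearest to $p_1$ and $p_2$ on either side. The two next to $p_2$ lie in $J_2$. The other two lie outside $J_2$, and hence in $J_1$.

The free arcs with ends in $J_k$ are parallel, so their ends are nested about $p_k$. Hence the two points next to $p_k$ are joined by a single free arc. It follows that $\gamma$ consists of $a_+$, $a_-$ and two free arcs. It has no spanning arc, contradicting (4.3). This proves the claim.

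### Step 5. Conclusion

By (4.3), $\gamma\cap S$ has a non-exceptional arc. Let $T\subset\Sigma$ be a thin neighbourhood of the union of $E_0$, $r$, the non-exceptional arcs of $\gamma\cap S$, and the strips between them. By Step 4 and (4.1), $T$ is a once-punctured torus.

Put $t=\partial T$. Then $Q=T\cap S_r$ is a pair of pants with boundary $t\cup\partial A$. Only the exceptional arc can leave $T$, so $|\gamma\cap t|\le2$. Isotope $\gamma$ in $\partial H$ into minimal position with $t\cup\partial A$. This preserves the inequality.

We now find an essential disk $X\subset H$ such that $\partial X\cap A$ is empty or one essential arc, and $|\partial X\cap t|\le2$. If $\gamma$ crosses $A$ at most once, take the disk it bounds.

Otherwise apply Lemma 2.2 to $(H,A)$ with $\Gamma=\gamma$. Short disks exist by Lemma 2.4. We obtain a short disk $X$ that misses two arcs of $\gamma\cap S_r$. Each of these arcs meets $t$ an even number of times, so one of them, $\beta$, lies in $Q$. It is an essential arc of $Q$ with both ends on $\partial A$.

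Every essential arc of $Q$ with both ends on $t$ meets $\beta$. Hence all arcs of $\partial X\cap Q$ with both ends on $t$ can be pushed out of $Q$. After this, $|\partial X\cap t|\le2$.

A neighbourhood of $T\cup(\partial X\cap S_r)$ now has first Betti number at most 3. This contradicts Lemma 4.2 and proves Theorem A(b). ∎

## 5. Proof of Theorem B

### The stabilizing pair

Mark points $0,1,\dots,7$ in cyclic order on the boundary $c$ of a disk $E_0$. Attach four bands orientably, with oriented cores
$$r:0\to6,\qquad u_1:2\to7,\qquad u_2:1\to4,\qquad u_3:3\to5 .$$
The linked pairs are $(r,u_1)$, $(u_1,u_2)$ and $(u_2,u_3)$. So the resulting surface $N$ has genus two and one boundary component. Cap it with a surface of genus $g-2$ to obtain $\Sigma$, and put $S=\overline{\Sigma\setminus E_0}$.

We use the same letters for the homotopy and homology classes of the closed-up arcs. They form a free basis of $\pi_1N$ and are independent in $H_1(\Sigma)$. For a suitable orientation of $\Sigma$,
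$$u_2\cdot u_1=u_2\cdot u_3=1,\qquad r\cdot u_1=\pm1,\qquad u_1\cdot u_3=r\cdot u_2=r\cdot u_3=0 .$$

Glue a once-punctured torus $P$ to $S$ along $c$. In $P$ choose disjoint arcs $a$ joining $0,6$ and $a'$ joining $3,7$. Add parallel copies $a_1,a_2$ of $a$, joining $1,5$ and $2,4$ respectively. Then
$$\gamma=u_3\cup a_1\cup u_2\cup a_2\cup u_1\cup a'$$
is a simple closed curve disjoint from $r\cup a$. Slide $a_1$ and then $a_2$ over the curve $r\cup a$. This turns $\gamma$ into a curve $s\cup a'$, where $s\subset S$ is an arc from $3$ to $7$, disjoint from $r$, with
$$s=u_3r^{-1}u_2r^{-1}u_1\in\pi_1N .$$

A neighbourhood $T\subset\Sigma$ of $E_0\cup r\cup s$ is a once-punctured torus. Put $\delta=\partial T$. Let $V_0$ be $\Sigma\times I$ with a 2-handle attached along $\delta$, and let $F\subset\partial_-V_0$ be the torus coming from $T$.

Boundary stabilize along $F$, using the vertical arc below $E_0$. We may identify $\Sigma'$ with $S\cup P$ so that $r\cup a$ and $s\cup a'$ bound the vertical rectangles below $r$ and $s$. Hence $\gamma$ bounds a disk in $V_0'$.

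Let $Y$ be a neighbourhood of $E_0\cup u_1\cup u_2\cup u_3$. It is a twice-punctured torus. Its complement $Z$ is connected, has genus $g-2\ge1$, and satisfies $\chi(Z)\le-2$.

Let $\varphi\subset Y$ be the co-core of the band $u_3$. Cutting $Y$ along $\varphi$ leaves a once-punctured torus $Y_0$, carrying $u_1$ and $u_2$. So $\varphi$ joins the two components of $\partial Y$. Close it with an arc $\psi\subset Z$ to form a curve $f\subset S$. Then $f$ meets $\gamma$ exactly once.

Therefore the boundary stabilization is stabilized whenever $V\supset V_0$ is obtained by filling the other component of $\partial_-V_0$, and $f$ is a meridian of $W$. It remains to choose $\psi$, $V$ and $W$ so that the distance is at least 3.

### Choosing $\psi$

From now on curves are taken up to isotopy and in minimal position.

**Lemma 5.1.** *An essential curve $x\subset Y$ that misses $\delta$ meets $f$ at least twice.*

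*Proof.* Suppose first that $x$ is a nonperipheral curve of $T$. In homology $s=u_1+u_2+u_3-2r$, and $x$ lies in the span of the $u_i$. So $x=\pm(2r+s)$. A nonperipheral curve in a once-punctured torus is determined by its homology class. Hence $x^{\pm1}$ is conjugate to
$$r^2s=r^2u_3r^{-1}u_2r^{-1}u_1 .$$
This word is cyclically reduced and involves $r$. So $x$ is not homotopic into $Y$ within the incompressible subsurface $N$, nor therefore within $\Sigma$. This is a contradiction.

Thus $x$ misses $\hat r$ and $\hat s$. From $x\cdot r=0$ we get $x=mu_2+nu_3$ in homology. Then $0=x\cdot s=2m-n$, and $|x\cdot f|=|n|=2|m|$.

If $x$ meets $f$ at most once, it follows that $x$ is null-homologous and misses $f$. So $x$ lies in $Y_0$ and equals $\partial Y_0$. But $\hat r$ misses $x$ and crosses $\hat u_1\subset Y_0$. So $\hat r\subset Y_0$, which is impossible in homology. ∎

The curve $\delta$ does not lie in $Y$. Otherwise $Z$ would lie on one side of $\delta$. Since $\chi(Z)\le-2$, that side is not $T$. So $T\subset Y$, which is again impossible in homology.

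The arc-and-curve graph of $Z$ has infinite diameter, and pseudo-Anosov maps have unbounded orbits in it. Choose $\psi$ at distance at least 4 from every component of $\delta\cap Z$.

**Lemma 5.2.** *If an essential curve $x$ misses $\delta$, then $x$ meets $f$, and $x\cup f$ does not lie in a once-punctured torus.*

*Proof.* Suppose not. If $x$ misses $f$, put $y=f$. Otherwise let $y$ be the boundary of a once-punctured torus containing $x\cup f$. In both cases $y$ crosses into $Z$. In the second case this is because that torus meets $Z$ but cannot contain it.

If $x$ also crossed into $Z$, the curves $\delta,x,y,f$ would give a path of length at most 3 from $\delta\cap Z$ to $\psi$. So $x\subset Y$.

By Lemma 5.1, $x$ meets $f$ at least twice. So $x\cup f$ lies in a once-punctured torus, and all arcs of $f\setminus x$ are parallel. One of them lies in $\varphi\subset Y$, so $f$ is homotopic into $Y$. But $f$ meets each component of $\partial Y$ exactly once. ∎

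### Choosing $W$ and $V$

Hempel [He] constructed splittings of arbitrarily large distance in every genus at least 2. So, given a bounded set of curves on such a surface, there is a handlebody whose meridians are as far from that set as we wish.

Let $G$ be $\Sigma$ compressed along $f$. It has genus $g-1\ge2$ and contains two scar disks. If $x$ misses $\delta$, the arcs of $x\setminus f$ and the scars form a graph in $G$ with two vertices. By Lemma 5.2 this graph is not contained in a disk. So it contains an essential embedded cycle $x_G$. Fix such a cycle $\delta_G$ for $\delta$ itself. The cycles $x_G$ and $\delta_G$ meet at most twice.

Choose a handlebody $H_1$ bounded by $G$ whose meridians are at distance at least 5 from $\delta_G$. Let $W$ be the handlebody bounded by $\Sigma$ that gives $H_1$ when cut along a disk bounded by $f$.

**(5.3)** *No essential curve misses both $\delta$ and a meridian of $W$.*

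Suppose $x$ misses $\delta$ and a meridian $w$. By Lemma 5.2, $w$ is neither $f$ nor the boundary of a once-punctured torus containing $f$. So if $w$ misses $f$, it is a meridian of $H_1$. If $w$ meets $f$, Lemma 2.3 closes an arc of $w$ through a scar to form a meridian of $H_1$. In either case this meridian meets $x_G$ at most once. It is then within distance 4 of $\delta_G$, a contradiction. This proves (5.3).

In particular $\delta$ meets every meridian of $W$. Put $\Sigma_1=\overline{\Sigma\setminus T}$. By a theorem of Li [Li1], one of the following holds:

* the arcs in which meridians of $W$ meet $\Sigma_1$ form a bounded set in the arc-and-curve graph of $\Sigma_1$;
* $W$ is an $I$-bundle whose vertical boundary is one annulus, and $\Sigma_1$ is a component of its horizontal boundary.

The second is impossible, because $T$ is neither an annulus nor homeomorphic to $\Sigma_1$.

Cap $\Sigma_1$ with a disk to get the other component $G'$ of $\partial_-V_0$. Closing up the above arcs gives a bounded set $\mathcal B$ of curves in $G'$. Choose a handlebody $H_2$ bounded by $G'$ whose meridians are at distance at least 5 from $\mathcal B$. Put $V=V_0\cup H_2$. Then $M=V\cup_\Sigma W$ has boundary $F$.

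Suppose an essential curve $x$ misses meridians $v$ of $V$ and $w$ of $W$. By (5.3), $x$ crosses $\delta$, and so $v\ne\delta$. The disk bounded by $\delta$ cuts $V$ into $H_2$ and $F\times I$. As in Lemma 2.1, some component of $v\cap\Sigma_1$ closes up to a meridian of $H_2$. An arc of $x\cap\Sigma_1$ then shows that this meridian is within distance 4 of $\mathcal B$, a contradiction.

Thus $d(\Sigma)\ge3$. Since $\Sigma'$ is stabilized, Theorem A(b) gives $d(\Sigma)=3$. ∎

## 6. Proof of Theorem C

We use the following known results.

* **[MMS].** There are knots in $S^3$ whose exteriors have genus two splittings of arbitrarily large distance.
* **[MM2].** The meridians of a compression body form a $\kappa$-quasiconvex subset of the curve graph, where $\kappa$ depends only on the genus.
* **[MM1].** For curves crossing a curve $x$, let $d_x$ denote the annular projection distance, which measures relative twisting about $x$. If every vertex of a geodesic crosses $x$, then the $d_x$-distance between its ends is uniformly bounded.
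* **[Ha]; see also [JS].** Let $X$ be an irreducible manifold bounded by tori, and let $T$ be one of them. Only finitely many slopes on $T$ are boundary slopes of essential surfaces whose entire boundary lies on $T$. Filling along any other slope gives an irreducible manifold in which every closed incompressible surface can be isotoped into $X$.

Take a knot $K_0$ whose exterior has a genus two splitting $V\cup_\Sigma W_0$ of distance at least $\kappa+7$, with $W_0$ a handlebody. The induced splitting of $S^3$ is standard [Wa]. So $W_0=Q\times[-1,1]$ for a pair of pants $Q$ lying in a 2-sphere.

Let $x_1,x_2,x_3\subset\Sigma$ be the components of $\partial Q\times\{0\}$. Let $\mathcal P$ consist of the three meridians of $W_0$ lying over the three seams of $Q$. Each $x_i$ meets one of these meridians exactly once. Hence each $x_i$ is at distance at least $\kappa+6$ from $\mathcal D_V$.

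Push the $x_i$ into $Q\times\{0\}$ to obtain an unlink $L_1\cup L_2\cup L_3$. For $n=(n_1,n_2,n_3)$, perform $1/n_i$ surgery on $L_i$. The result is $S^3$, and $K_0$ becomes a knot $K_n$ with exterior $V\cup_\Sigma W_n$.

Twisting along the annuli between $L_i$ and $x_i$ gives a homeomorphism $W_0\to W_n$. It fixes the central pair of pants $Q'\subset Q\times\{0\}$ cut off by the neighbourhoods of the $L_i$. On $\Sigma$ it restricts to a multitwist $\tau_n$ with exponent $\pm n_i$ about $x_i$. So $\mathcal D_{W_n}=\tau_n\mathcal D_{W_0}$.

**Lemma 6.1.** *If all $|n_i|$ are large enough, then $V\cup_\Sigma W_n$ has distance at least $5$.*

*Proof.* Fix a hyperbolic metric on $\Sigma$ and use geodesic representatives. In each component of $\Sigma\setminus\mathcal P$, every two boundary curves are joined by an arc of $x_1\cup x_2\cup x_3$.

A curve $w$ with $d_{x_i}(w,\mathcal P)$ large runs close to $x_i$ for several full turns. If this holds for all three $i$, then $w$ also joins every two boundary curves of each component of $\Sigma\setminus\mathcal P$. Being simple, $w$ then has no essential arc there with both ends on one boundary curve. An outermost subdisk of a disk bounded by $w$ would give such an arc. So $w$ is not a meridian of $W_0$.

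By quasiconvexity, every vertex of a geodesic between meridians of $V$ crosses each $x_i$. So $d_{x_i}(v,\mathcal P)$ is bounded over all $v\in\mathcal D_V$.

Now suppose $w\in\mathcal D_{W_n}$ is within distance 4 of some $v\in\mathcal D_V$. Every vertex of a geodesic from $v$ to $w$ crosses each $x_i$. So $d_{x_i}(w,\mathcal P)$ is bounded independently of $n$. Hence
$$d_{x_i}(\tau_n^{-1}w,\mathcal P)\ge|n_i|-C\qquad(i=1,2,3),$$
with $C$ independent of $n$. For large $|n_i|$ this contradicts $\tau_n^{-1}w\in\mathcal D_{W_0}$. ∎

Let $X_0$ be the exterior of $K_0\cup L_1\cup L_2\cup L_3$. It is irreducible. Otherwise some $K_0\cup L_i$ would be a split link. Since $L_i$ is a core of $W_0$, the surface $\Sigma$ is a Heegaard surface for the exterior of that link. Haken's lemma would then make $V\cup_\Sigma W_0$ reducible.

Choose $n_1,n_2,n_3$ in turn. Take each large enough for Lemma 6.1, and such that $1/n_i$ avoids the finitely many boundary slopes on $\partial N(L_i)$ in $X_{i-1}$. Let $X_i$ be the resulting filling of $X_{i-1}$. Each $X_i$ is irreducible, and $X_3$ is the exterior of $K_n$.

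Let $\Omega\subset X_3$ be a closed incompressible surface of positive genus. It can be isotoped successively into $X_2$, $X_1$ and $X_0$. There, remove by isotopy the curves of $\Omega\cap Q'$ that are trivial in $Q'$. The remaining curves are parallel to $\partial Q'$, because $Q'$ is a pair of pants.

So $\Omega$ misses a spine of $Q'$, which is also a spine of $W_n$. Hence $\Omega$ can be isotoped into the compression body $V$, and it is therefore boundary parallel.

Thus the exterior of $K_n$ contains no closed essential surface. By Lemma 6.1 and Theorem A(a), the boundary stabilization of $V\cup_\Sigma W_n$ is an irreducible, weakly reducible splitting of genus three. ∎
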